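\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Problem}

\title{Sharper Upper Bounds for Four Pencils of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudnev asked how many points can lie on a line from each of four pencils of $n$ lines in the real plane, if the four centres are not all on one line. Roche-Newton and Warren \cite{RW} proved the bound $O(n^{11/6})$. We improve this to $O(n^{9/5-c})$ for an absolute constant $c>0$. When no three of the centres are collinear, we lower the exponent further to $217/122=1.7786\ldots$, up to a logarithmic factor.
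\end{abstract}

\section{Introduction}

By an $n$-pencil we mean $n$ lines of the real projective plane with a common point, called the centre. Different pencils are always assumed to have different centres. Given four pencils, we call a point $4$-rich if it lies on a line of each of them. Four $n$-pencils with collinear centres can have $\Omega(n^2)$ $4$-rich points, as the rows, columns and diagonals of a square grid show. Rudnev asked about the remaining cases (see \cite{RW}).

\begin{pro}\label{p1}
How many $4$-rich points can four $n$-pencils have if their centres are not all collinear?
\end{pro}

\begin{pro}\label{p2}
How many can they have if no three of their centres are collinear?
\end{pro}

The first power saving, $O(n^{2-1/24})$, is due to Chang and Solymosi \cite{CS}. Roche-Newton and Warren \cite{RW} obtained $O(n^{11/6})$, which as far as we know is the best bound in the literature for either problem. Kokkinos and Warren \cite{KW} proved $O(n^{12/7})$ when two of the pencils are replaced by families of concentric circles, using the Elekes--Szab\'o estimate of Solymosi and Zahl \cite{SZ}. That estimate does not apply here, because any three pencils of lines are related by a group law. In the other direction, Alon, Ruzsa and Solymosi \cite{ARS} found examples for Problem \ref{p1} with $\Omega(n^{3/2})$ $4$-rich points. In \cite{RW} these were improved by a power of $\log n$, and $\Omega(n^{3/2})$ was also attained for Problem \ref{p2}.

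We prove a new upper bound for each problem.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that any four $n$-pencils whose centres are not all collinear have $O(n^{9/5-c})$ $4$-rich points.
\end{thm}

\begin{thm}\label{general}
Any four $n$-pencils with no three collinear centres have $O\big(n^{217/122}(\log 2n)^{O(1)}\big)$ $4$-rich points. In particular they have $O(n^{1.779})$ such points.
\end{thm}

Both proofs begin with pairs of nearby $4$-rich points on a line of one pencil. A direct count of these pairs gives the exponent $9/5$, and most of the work lies in getting past it. In general position we do this by counting collinear triples. When three centres are collinear that count degenerates, and we use heights of algebraic numbers instead. The resulting constant $c$ is very small. We do not determine the true exponent in either problem, and whether it is $3/2$ remains open.

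\subsection{Notation}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ when $X\le CY$ for an absolute constant $C$. The notation $X\lesssim Y$ also allows a fixed power of $\log(2N)$, where $N$ is the size of the set of points or triples under discussion. The absolute logarithmic Weil height, of an algebraic number or of a projective point, is denoted by $h$.

\section{Connection with the sum-product problem}

For finite $A,B\subset\R$ and $G\subseteq A\times B$, put $A+_GB=\{a+b:(a,b)\in G\}$, and define $A/_GB$ and $(A+1)/_G(B+1)$ similarly. These three sets index the lines needed to cover $G$ by, respectively, lines of slope $-1$, lines through the origin, and lines through $(-1,-1)$. The sets $A$ and $B$ do the same for vertical and horizontal lines. Our theorems therefore have the following consequence. The bound of \cite{RW} gives the exponent $6/11$ in both inequalities.

\begin{cor}
There is an absolute constant $c'>0$ such that, whenever $0,-1\notin B$,
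\begin{align*}
|A|+|B|+|A/_GB|+|A+_GB|&\gg |G|^{5/9+c'},\\
|A|+|B|+|A/_GB|+|(A+1)/_G(B+1)|&\gtrsim |G|^{122/217}.
\end{align*}
\end{cor}

Several of our tools come from this subject. Counting neighbouring pairs goes back to Solymosi \cite{S}, and was developed into the proximity method in \cite{SZ}. Collinear triples in Cartesian products were used by Elekes and Ruzsa \cite{ER}. We also use dependent random choice \cite{FS} and Maurey's sampling argument \cite{P}. The idea of moving a real configuration into a number field, and using all of its absolute values to prove an upper bound, is taken from recent work on distances \cite{O1,O2}. No result of those two papers is needed.

We quote three results. The first is the Loomis--Whitney inequality \cite{LW}: if $E\subset\R^3$ is finite and $E_i$ is its image on deleting the $i$th coordinate, then
\begin{equation}\label{LW}
|E|^2\le |E_1||E_2||E_3|.
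\end{equation}
The second is the Szemer\'edi--Trotter Theorem \cite{ST}, in the form that for finite $T\subset\R$ and $k\ge2$ there are $O(|T|^4/k^3)$ lines with at least $k$ points of $T\times T$. Writing $r(\ell)=|\ell\cap(T\times T)|$ and summing dyadically gives
\begin{equation}\label{ST}
\sum_{\ell:\ r(\ell)\ge2}r(\ell)^3\ll |T|^4\log(2|T|).
\end{equation}
The third is a uniform bound for small solutions of a linear equation; see also \cite{BS}.

\begin{thm}[Schlickewei--Wirsing \cite{SW}, Beukers--Zagier \cite{BZ}]\label{small}
There are absolute constants $h_0>0$ and $C_0\ge1$ such that, for all non-zero algebraic $\alpha,\beta$, the equation $\alpha u+\beta u'=1$ has at most $C_0$ solutions in non-zero algebraic numbers with $h(u)+h(u')\le h_0$.
\end{thm}

\section{Proof of Theorem \ref{main}}

\subsection{Pairs of nearby points}\label{setup}

We start with a setup that serves for both theorems. Let $o_1,\dots,o_4$ be the centres. A line through two of them misses some centre, so it contains at most $n$ $4$-rich points. Discard these $O(n)$ points and call the remaining set $S$. Let $\pi_j(p)$ be the line through $o_j$ and $p$. Then $|\pi_j(S)|\le n$ and $|S|\le n^2$. For a set $X$ of ordered pairs of points, put
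\[
\pi_j(X)=\{(\pi_j(p),\pi_j(p')):(p,p')\in X\}.
\]

The lines through $o_j$ form a circle. Given a finite subset $A$ of this circle and an integer $r\ge1$, we can choose $r$ cut points outside $A$ so that each resulting arc contains at most $\lceil |A|/r\rceil$ elements of $A$. We call this \emph{cutting $A$ into $r$ runs}. Then
\begin{equation}\label{runs}
\text{at most $|A|^2/r$ ordered pairs of distinct elements lie in a common run.}
\end{equation}
Suppose that $Z\subseteq S$ lies on a line $\ell$ through $o_i$, and that for each $j\ne i$ some set containing $\pi_j(Z)$ has been cut into $r$ runs. Put two points of $Z$ in the same \emph{cell} if their images lie in a common run for all three $j\ne i$. The line $\ell$ contains no other centre, so each such $\pi_j$ maps $\ell$ homeomorphically onto its circle. In particular distinct points of $Z$ have distinct images. Pulling the cut points back to $\ell$ shows that
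\begin{equation}\label{cells}
\text{$Z$ has at most $3r$ cells.}
\end{equation}

If no three centres are collinear, Theorem \ref{main} follows from Theorem \ref{general}, which is proved independently in Section \ref{sec:general}. So for the rest of this section let $o_1,o_2,o_3$ be collinear. Send their line to infinity and $o_4$ to the origin. We may then identify the affine plane with $\{x_1+x_2+x_3=0\}\subset\R^3$ in such a way that
\[
\pi_i(p)=x_i\quad(i=1,2,3),\qquad \pi_4(p)=s:=-x_1/x_3 .
\]
Note that $1-s=-x_2/x_3$. Call a finite subset of this plane a \emph{configuration} if all coordinates of its points are non-zero and each $\pi_j$ takes at most $n$ values on it. This notion is preserved by taking subsets, by dilating, and by permuting the coordinates. The set $S$ is a configuration.

\begin{lem}\label{pairs}
Let $i\in\{1,2,3\}$, and let $X$ be a set of ordered pairs $(p,p')$ of distinct points of a configuration with $x_i=x_i'$. Then $|X|^2\le\prod_{j\ne i}|\pi_j(X)|$, where $j$ runs over $\{1,2,3,4\}\setminus\{i\}$.
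\end{lem}

\begin{proof}
Take $i=1$, and encode $(p,p')$ by
\[
t_1=x_2'-x_2=x_3-x_3'\neq0,\qquad t_2=x_2/t_1,\qquad t_3=x_3/t_1 .
\]
This encoding is injective. The $\pi_2$-image of the pair determines $(t_1,t_2)$, and the $\pi_3$-image determines $(t_1,t_3)$. As $x_1=x_1'$, the $\pi_4$-image determines the pair up to a common dilation, and hence determines $(t_2,t_3)$. Now apply \eqref{LW}.
\end{proof}

\begin{lem}\label{class}
Let $S$ be a configuration of $N\ge1$ points, partitioned into at most $m$ parts on each of which $x_1$ is constant. Let $j\in\{2,3,4\}$, and suppose that $\pi_j(S)$ is partitioned into classes so that $\pi_j$ maps each part into a single class. Then some class $C$ satisfies
\[
|S\cap\pi_j^{-1}(C)|\gg \frac{N^6}{m^3n^6}.
\]
\end{lem}

\begin{proof}
If $N<24m$, the right-hand side is $O(N^3/n^6)=O(1)$ and there is nothing to prove. Otherwise put $r=\lfloor N/(12m)\rfloor$ and $q=\kappa N^5/(m^3n^5)$, where $\kappa>0$ is a small absolute constant. Call a class small if it has at most $q$ elements.

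Suppose that at least $N/2$ points map into small classes. Cut each small class into $r$ runs, and do the same to the two sets $\pi_k(S)$ with $k\ne1,j$. By \eqref{cells}, the parts that map into small classes have at most $3rm\le N/4$ cells in total. Let $X$ consist of the ordered pairs of distinct points sharing one of these cells, so that $|X|\ge N/4$. By \eqref{runs} and Lemma \ref{pairs},
\[
\frac{N^2}{16}\le \frac{nq}{r}\Big(\frac{n^2}{r}\Big)^2\le 24^3\kappa N^2,
\]
which is false for small $\kappa$. So at least $N/2$ points map into the other classes, of which there are at most $n/q$. One of them receives at least $Nq/(2n)$ points.
\end{proof}

Taking $m=n$ and a single class, we see that every configuration satisfies
\begin{equation}\label{basic}
|S|\ll n^{9/5}.
\end{equation}
It remains to show that \eqref{basic} cannot be nearly sharp. If it were, then the value of $s$ at a nearby point would be spread almost evenly over a run. We will show that, on the contrary, a bounded number of these nearby values usually determine $s$ up to $O(1)$ choices.

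\subsection{Heights}

The conditions that the points of a configuration lie in the plane, are distinct, have non-zero coordinates, and have prescribed coincidences under the maps $\pi_j$ form a finite system of polynomial equations and inequations over $\Q$. By the Tarski--Seidenberg principle, this system has a solution in real algebraic numbers. We may therefore assume that all coordinates lie in a number field $F\subset\R$. None of our constants will depend on $F$.

For each place $v$ of $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $w_v=[F_v:\Q_v]/[F:\Q]$. By the product formula,
\[
d(x,y):=\sum_v w_v\big|\log|x|_v-\log|y|_v\big|=2h(x/y)
\]
for $x,y\in F^*$. This is a pseudometric. For a point $p$, put $\delta(p)=\max_{i,j\le3}d(x_i,x_j)$. This depends only on $s=\pi_4(p)$, so we also write it as $\delta(s)$.

Let $\Omega$ be the set of pairs $(v,t)$ with $v$ a place and $t\in\R$, with measure $w_v\,dt$ on the $v$th copy of $\R$. Let $\cH=L^2(\Omega)$, and for $x\in F^*$ define $\Phi(x)\in\cH$ by
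\[
\Phi(x)(v,t)=\mathbf 1_{t<\log|x|_v}-\mathbf 1_{t<0}.
\]
The functions $\Phi(x)$ and $\Phi(y)$ differ on a set of measure exactly $d(x,y)$, and $\|\Phi(x)\|^2=d(x,1)$.

We need the following form of the standard gap principle for unit equations (compare \cite{BS}).

\begin{lem}\label{gap}
There is an absolute constant $\gamma>0$ such that, for each $s_0\in F\setminus\{0,1\}$, at most $C_0$ elements $s\in F\setminus\{0,1\}$ satisfy
\begin{equation}\label{close}
d(s,s_0)+d(1-s,1-s_0)\le\gamma(1+\delta(s_0)).
\end{equation}
\end{lem}

\begin{proof}
Take $\gamma=\min(1/10,h_0/2)$. Put $u=s/s_0$ and $u'=(1-s)/(1-s_0)$, so that $s_0u+(1-s_0)u'=1$. We may assume that some $s\ne s_0$ satisfies \eqref{close}. For this $s$ we have $u\neq u'$ and
\[
(s_0:1-s_0:1)=(1-u':u-1:u-u').
\]
Hence
\[
\delta(s_0)\le 2h(s_0:1-s_0:1)\le 2h(u)+2h(u')+\log4\le\gamma(1+\delta(s_0))+\log 4,
\]
which gives $1+\delta(s_0)<3$. Every solution of \eqref{close} therefore has $h(u)+h(u')\le h_0$, and Theorem \ref{small} applies.
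\end{proof}

Next we show that a large configuration has a large part in which all heights are on one scale.

\begin{lem}\label{normal}
Let $n$ be sufficiently large, let $L\ge\log n$, and let $S\subset F^3$ be a configuration with $|S|\ge n^{9/5}/L$. Then there are $T\ge1$ and a configuration $S'\subset F^3$ with $|S'|\ge n^{9/5}L^{-133}$, all of whose points satisfy
\begin{equation}\label{scale}
1+\delta(p)\ge T,\qquad d(x_i,1)\le135T\quad(i=1,2,3).
\end{equation}
\end{lem}

\begin{proof}
We first fix the value of $k(p)=\lfloor\log_2(1+\delta(p))\rfloor$. Let $A$ be the set of all coordinates of points of $S$, and let $\beta(x,\rho)$ count the $y\in A$ with $d(x,y)\le\rho$. Call an integer $k\geq0$ \emph{active} at $x\in A$ if $k=0$ or
\[
\beta(x,2^{k+2})\ge2\beta(x,2^{k-3}).
\]
Since $1\le\beta\le3n$, each residue class modulo $5$ contains $O(\log n)$ integers active at $x$.

If $k=k(p)\ge1$, then two coordinates of $p$ are at a distance between $2^{k-1}$ and $2^{k+1}$. The balls of radius $2^{k-3}$ around them are disjoint, and both balls lie within distance $2^{k+2}$ of either coordinate. So $k$ is active at the centre of the ball with fewer elements of $A$ (at both, in case of a tie). After permuting the coordinates, we may thus assume that $k(p)$ is active at $x_1$ for at least a third of the points. These points fall into $O(n\log n)$ parts according to the value of $(x_1,k)$. Apply Lemma \ref{class} to them with $j=4$, taking the level sets of $k$ as the classes. We obtain $S_1\subseteq S$ and $T=2^k$ with
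\[
|S_1|\gg n^{9/5}L^{-9},\qquad T\le1+\delta(p)<2T\quad(p\in S_1).
\]

Now take a Poisson process on $\Omega$ of intensity $(\log L)/T$. Write $x\sim y$ if $\Phi(x)$ and $\Phi(y)$ agree at all of its points. This is a random equivalence relation, and
\[
\Pr(x\sim y)=L^{-d(x,y)/T}.
\]
The random set $S_2=\{p\in S_1:x_1\sim x_2\}$ satisfies $\E|S_2|\ge L^{-2}|S_1|$. Apply Lemma \ref{class} to $S_2$ with $j=2$, taking the level sets of $x_1$ as the parts and the equivalence classes as the classes. It shows that there are $\gg(|S_2|^6/n^9)^2$ pairs $(p,p')\in S_1^2$ with $x_2\sim x_2'$. Taking expectations and using Jensen's inequality,
\[
\sum_{p,p'\in S_1}L^{-d(x_2,x_2')/T}\gg n^{-18}(n^{9/5}L^{-11})^{12}=n^{18/5}L^{-132}.
\]
By \eqref{basic}, the pairs with $d(x_2,x_2')>133T$ contribute $O(n^{18/5}L^{-133})$, which is negligible. Using \eqref{basic} again, we find $p'\in S_1$ such that $d(x_2,x_2')\le133T$ for $\gg n^{9/5}L^{-132}$ points $p\in S_1$. All three coordinates of these points are within $135T$ of $x_2'$. Dilating them by $1/x_2'$ gives $S'$.
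\end{proof}

For a configuration $S\subset F^3$, a value $s\in\pi_4(S)$ and $i\in\{1,2,3\}$, let $m_i(s)\in\cH$ be the average of $\Phi(x_i)$ over the points $p\in S$ with $\pi_4(p)=s$. These averages keep different values of $s$ apart.

\begin{lem}\label{separate}
There is an absolute constant $\eta>0$ with the following property. If $S$ satisfies \eqref{scale} and $f_1,f_2,f_3\in\cH$, then at most $C_0$ values $s\in\pi_4(S)$ satisfy
\begin{equation}\label{approx}
\|m_i(s)-f_i\|\le\eta\sqrt T\qquad(i=1,2,3).
\end{equation}
\end{lem}

\begin{proof}
The number $G_i(s;v,t)=m_i(s)(v,t)+\mathbf 1_{t<0}$ is the proportion of the points with $\pi_4(p)=s$ for which $\log|x_i|_v>t$. Put $\psi(y)=3y^2-2y^3$ and
\[
J_i(s;v)=\int_\R\big(\psi(G_i(s;v,t))-\mathbf 1_{t<0}\big)\,dt .
\]
The integrand has bounded support, since $\psi(0)=0$ and $\psi(1)=1$. As $x_1=-sx_3$, we have $G_1(s;v,t)=G_3(s;v,t-\log|s|_v)$, and there is a similar relation for $G_2$. Therefore
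\begin{equation}\label{recover}
J_1(s;v)-J_3(s;v)=\log|s|_v,\qquad J_2(s;v)-J_3(s;v)=\log|1-s|_v .
\end{equation}
On $[0,1]$ we have $|\psi'(y)|\le6\min(y,1-y)$. So, pointwise on $\Omega$,
\[
|\psi(G_i(s))-\psi(G_i(s_0))|\le6\big(|m_i(s)|+|m_i(s_0)|\big)\,|m_i(s)-m_i(s_0)| .
\]
By \eqref{scale}, all the vectors $m_i(s)$ have norm at most $\sqrt{135T}$. Integrating over $\Omega$, and using the Cauchy--Schwarz inequality and \eqref{recover}, we get
\[
d(s,s_0)+d(1-s,1-s_0)\ll\sqrt T\sum_{i=1}^3\|m_i(s)-m_i(s_0)\| .
\]
If $s$ and $s_0$ both satisfy \eqref{approx}, the right-hand side is at most $6\eta T\le6\eta(1+\delta(s_0))$. For small $\eta$ this gives \eqref{close}, and Lemma \ref{gap} finishes the proof.
\end{proof}

\subsection{Completing the proof}

Fix the absolute constants
\[
M=\lceil10^6\eta^{-4}\rceil,\qquad \varepsilon=\frac1{24M},\qquad c=\frac1{10^4M}.
\]
Let $n$ be large, put $L=n^c$, and suppose that some configuration has at least $n^{9/5}/L$ points. By Lemma \ref{normal} there is a configuration $S$ satisfying \eqref{scale}, with $N:=|S|\ge n^{9/5}L^{-133}$. Put
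\[
r=\Big\lfloor\frac{\varepsilon N}{3n}\Big\rfloor,\qquad K=\Big\lceil\frac nr\Big\rceil,\qquad \sigma=\Big(\frac{nK}{\varepsilon N}\Big)^2 .
\]
Then $1\le r\le n$, and
\begin{equation}\label{sizes}
K\ll n^{1/5}L^{133},\qquad \sigma\ll n^{-6/5}L^{532}.
\end{equation}
Cut each of the four sets $\pi_j(S)$ into $r$ runs. For $i\in\{1,2,3\}$, the cells on the lines $x_i=\text{constant}$ will be called $i$-cells. By \eqref{cells} there are at most $\varepsilon N$ of them.

Choose $p$ uniformly from $S$, and then $p'$ uniformly from the $i$-cell of $p$. Let $\mu_i(s,s')$ be the law of $(\pi_4(p),\pi_4(p'))$. Both of its marginals equal the law $\mu$ of $\pi_4(p)$.

\medskip\noindent\emph{Step 1: the law $\mu_i$ is spread out.}
Call $(s,s')$ $i$-heavy if $\mu_i(s,s')>\sigma$. There are at most $1/\sigma$ such pairs. Let $X$ be the set of ordered pairs of distinct points in a common $i$-cell whose $\pi_4$-image is $i$-heavy. Lemma \ref{pairs} gives
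\[
|X|^2\le(nK)^2/\sigma=(\varepsilon N)^2 .
\]
Each pair $(p,p')$ is chosen with probability at most $1/N$. The probability that $p=p'$ is the number of $i$-cells divided by $N$, which is at most $\varepsilon$. Hence
\begin{equation}\label{heavy}
\text{the $i$-heavy pairs have total $\mu_i$-measure at most $2\varepsilon$.}
\end{equation}

\medskip\noindent\emph{Step 2: a few samples approximate $m_i(s)$.}
Give the space of functions $g:S\to\cH$ the norm $\|g\|_S^2=N^{-1}\sum_p\|g(p)\|^2$. Let $U$ be the orthogonal projection that averages over the fibres of $\pi_4$, and let $V_i$ be the one that averages over $i$-cells. Put $B_i=UV_i$. On functions of $s$, the operator $B_iB_i^*=UV_iU$ acts by
\[
(B_iB_i^*g)(s)=\sum_{s'}\frac{\mu_i(s,s')}{\mu(s)}\,g(s').
\]
The function $\phi_i(p)=\Phi(x_i)$ is constant on $i$-cells, so $m_i=U\phi_i=B_i\phi_i$. Put $\tau=M^{-1/2}$ and $g_i=(B_iB_i^*+\tau)^{-1}B_i\phi_i$. Then
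\[
m_i-B_iB_i^*g_i=\tau g_i ,
\]
which shows in particular that $g_i$ depends only on $s$. Since $y/(y^2+\tau)\le1/(2\sqrt\tau)$ for $y\ge0$, the singular value decomposition of the finite matrix $B_i$ gives
\[
\|g_i\|_S^2\le\frac{\|\phi_i\|_S^2}{4\tau}\le\frac{135T}{4\tau}.
\]

Now draw $s$ from $\mu$. Given $s$, draw $3M$ independent values $s_{ik}$, for $1\le i\le3$ and $1\le k\le M$, where $s_{ik}$ has law $\mu_i(s,\cdot)/\mu(s)$. Put
\[
f_i=\frac1M\sum_{k=1}^Mg_i(s_{ik}).
\]
Given $s$, the mean of $f_i$ is $(B_iB_i^*g_i)(s)$. Adding the variance and the squared bias, we obtain
\begin{equation}\label{error}
\E\|f_i-m_i(s)\|^2\le\Big(\frac1M+\tau^2\Big)\|g_i\|_S^2\le\frac{68T}{\sqrt M}.
\end{equation}

\medskip\noindent\emph{Step 3: counting outcomes.}
Call an outcome $(s,(s_{ik}))$ good if \eqref{approx} holds, no pair $(s,s_{ik})$ is $i$-heavy, and $\mu(s)\ge1/(4n)$. Each of these three conditions fails with probability at most $1/4$: the first by \eqref{error} and Markov's inequality, the second by \eqref{heavy}, and the third because $|\pi_4(S)|\le n$. So the good outcomes have total probability at least $1/4$.

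All the $s_{ik}$ lie in one run, so there are at most $nK^{3M-1}$ possibilities for them. They determine $f_1,f_2,f_3$, so by Lemma \ref{separate} each possibility extends to at most $C_0$ good outcomes. A single good outcome has probability
\[
\mu(s)\prod_{i,k}\frac{\mu_i(s,s_{ik})}{\mu(s)}\le\sigma^{3M}(4n)^{3M-1}.
\]
Together with \eqref{sizes}, this gives
\[
\frac14\le C_0\,n\sigma\,(4nK\sigma)^{3M-1}\ll n^{-1/5}L^{1995M}=n^{-1/2000},
\]
which is false for large $n$. Hence every configuration has $O(n^{9/5-c})$ points. This proves Theorem \ref{main} when three centres are collinear, and the next section supplies the other case. \qed

\section{Proof of Theorem \ref{general}}\label{sec:general}

In this section a \emph{triple} is a point $t\in\R^3$ with distinct coordinates, and its \emph{shape} is $(t_1-t_3)/(t_2-t_3)$. As in \eqref{LW}, $E_i$ is the image of a set $E$ on deleting the $i$th coordinate. We will deduce Theorem \ref{general} from the following statement.

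\begin{prop}\label{shapes}
Let $E$ be a set of $N$ triples having at most $n$ shapes, and suppose that $|E_i|\le P$ for $i=1,2,3$. Then $N^{54}\lesssim P^{68}n^{13}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
Take $S$ as at the start of Section \ref{setup}. We may assume that $|S|\ge6n$ and that the centres are
\[
o_1=(1:0:0),\quad o_2=(0:1:0),\quad o_3=(0:0:1),\quad o_4=(1:1:1).
\]
Each point of $S$ then has distinct non-zero homogeneous coordinates. Cut $\pi_1(S)$, $\pi_2(S)$ and $\pi_3(S)$ into $r=\lfloor|S|/(6n)\rfloor$ runs each. By \eqref{cells}, the lines through $o_4$ carry at most $|S|/2$ cells. So the set $X$ of ordered pairs of distinct points in a common cell has at least $|S|/2$ elements.

For each $(p,p')\in X$, the points $p,p',o_4$ are distinct and collinear. So there is a unique triple $t$ with
\[
p=(t_1:t_2:t_3),\qquad p'=(t_1+1:t_2+1:t_3+1).
\]
Let $E$ be the set of these triples, so that $|E|=|X|$. The shape of $t$ is determined by $\pi_4(p)$, so there are at most $n$ shapes. The lines $\pi_3(p)$ and $\pi_3(p')$ determine the distinct numbers $u=t_1/t_2$ and $u'=(t_1+1)/(t_2+1)$. They therefore determine $t_2=(u'-1)/(u-u')$ and $t_1=ut_2$. By symmetry and \eqref{runs},
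\[
|E_i|\le|\pi_i(X)|\le n^2/r\ll n^3/|S|\qquad(i=1,2,3).
\]
Proposition \ref{shapes} now gives $|S|^{54}\lesssim(n^3/|S|)^{68}n^{13}$, that is, $|S|^{122}\lesssim n^{217}$.
\end{proof}

To prove the proposition we apply the next lemma twice, first to a large part of $E$ and then to its intersection with a smaller box.

\begin{lem}\label{triples}
If $E\subseteq T_1\times T_2\times T_3$ is a non-empty set of triples having at most $n$ shapes, then
\[
\frac{|E|^2}{n}\lesssim\big(|T_1||T_2||T_3|\big)^{4/3}+\sum_{i=1}^3\min\Big\{|E_i|^2,\ |T_i|\prod_{j\ne i}|T_j|^{3/2}\Big\}+\sum_{i<j}|E_i||E_j| .
\]
\end{lem}

\begin{proof}
We may assume that $|T_i|\le|E|$. By the Cauchy--Schwarz inequality, at least $|E|^2/n$ pairs $(t,t')\in E^2$ have equal shapes. For such a pair, the three distinct points $(t_i,t_i')$ lie on a line $\ell$. Put $r_i=r_i(\ell)=|\ell\cap(T_i\times T_i)|$. The line $\ell$ accounts for at most $r_1r_2r_3$ pairs. By \eqref{ST} and H\"older's inequality, the lines with $r_1,r_2,r_3\ge2$ are covered by the first term.

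If $r_i=1$, then $(t,t')$ is determined by its image in $E_i\times E_i$, because that image determines $\ell$. So there are at most $|E_i|^2$ such pairs. In particular there are at most $|E_i||E_j|$ pairs with $r_i=r_j=1$.

Finally, consider the lines with, say, $r_1=1$ and $r_2,r_3\ge2$. For $j=2,3$, each of them joins a point of $T_1\times T_1$ to at least $r_j/2$ other points of $T_j\times T_j$. Summing over these lines, we have $\sum r_j\le2|T_1|^2|T_j|^2$. By H\"older's inequality and \eqref{ST},
\[
\sum r_2r_3\le\Big(\sum r_2\sum r_3\sum r_2^3\sum r_3^3\Big)^{1/4}\lesssim|T_1|\big(|T_2||T_3|\big)^{3/2}.
\]
Together with the bound $|E_1|^2$, this gives the middle term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shapes}]
Put
\[
m=N/P,\qquad R=m^2/n,\qquad Y=P/m^2=P^3/N^2 .
\]
The claim is that $R^{13}\lesssim Y^{14}$. Note that $Y\ge1$ by \eqref{LW}.

Regard $E_1,E_2,E_3$ as the edge sets of a tripartite graph on three disjoint copies of $\R$. By dyadic pigeonholing, there are vertex sets $T_i$ and numbers $D_i$ such that every vertex of $T_i$ has degree in $[D_i,2D_i)$, and such that $E'=E\cap(T_1\times T_2\times T_3)$ has $\gtrsim N$ elements. Counting edges gives $|T_i|\le2P/D_i$. Each of $E_1,E_2,E_3$ contains an edge lying in at least $|E'|/P$ triples of $E'$, so $D_i\gtrsim m$ for every $i$. Write $D_i=me_i$ and $e=e_1e_2e_3$. Permuting the coordinates does not change the number of shapes, so we may assume that
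\[
e_1\ge e_2\ge e_3\gtrsim1 .
\]
Applying Lemma \ref{triples} to $E'$ and dividing by $P^2$, we obtain
\begin{equation}\label{first}
R\lesssim Y^2e^{-4/3}+1 .
\end{equation}

This is useful when $e$ is large. To handle small $e$ we pass to the neighbourhood of one vertex. For $z,z'\in T_3$, let $w(z,z')$ count the pairs $(a,b)$ for which both $(a,b,z)$ and $(a,b,z')$ are in $E'$. By the Cauchy--Schwarz inequality, $\sum_{z,z'}w(z,z')\ge|E'|^2/P$. So some $z_0\in T_3$ satisfies
\[
W:=\sum_zw(z,z_0)\ge\frac{|E'|^2}{P|T_3|}\gtrsim m^2D_3 .
\]
For $i=1,2$, let $U_i$ be the set of neighbours of $z_0$ in $T_i$, and let $k_i(z)$ be the number of neighbours of $z$ in $U_i$. Then $|U_i|\le2D_3$ and $\sum_zk_i(z)\le4D_3D_i$. Since $w(z,z_0)\le k_1(z)k_2(z)$, the Cauchy--Schwarz inequality gives
\[
\sum_z\sqrt{w(z,z_0)}\le Q:=4D_3\sqrt{D_1D_2}.
\]
Let $U_3$ be the set of $z\in T_3$ with $\sqrt{w(z,z_0)}\ge W/(2Q)$. The other values of $z$ contribute at most $W/2$ to $W$, and
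\[
|U_3|\le 2Q^2/W\lesssim D_1D_2D_3/m^2 .
\]
Thus $E''=E'\cap(U_1\times U_2\times U_3)$ satisfies
\[
|E''|\ge W/2\gtrsim m^3e_3,\qquad |U_1|,|U_2|\ll me_3,\qquad |U_3|\lesssim me .
\]
Its projections satisfy
\[
|E''_1|\le2D_2|U_2|\ll m^2e_2e_3,\qquad |E''_2|\le2D_1|U_1|\ll m^2e_1e_3,\qquad |E''_3|\le|U_1||U_2|\ll m^2e_3^2 .
\]
Applying Lemma \ref{triples} to $E''$ and dividing by $m^4e_3^2$, we obtain
\[
R\lesssim e_3^{2/3}e^{4/3}+\min\big\{e_1^2,\ e_3^{1/2}e^{3/2}\big\}+e_1e_2 .
\]
The first term is at most $e^{14/9}$, because $e_3^3\le e$. The second is at most
\[
(e_1^2)^{1/9}\big(e_3^{1/2}e^{3/2}\big)^{8/9}=(e_1e_3^2)^{2/9}e^{4/3}\le e^{14/9}.
\]
The third is $\lesssim e\lesssim e^{14/9}$. Hence
\begin{equation}\label{second}
R\lesssim e^{14/9}.
\end{equation}

If the term $1$ dominates in \eqref{first}, then $R^{13}\lesssim1\le Y^{14}$. Otherwise, multiplying the seventh power of \eqref{first} by the sixth power of \eqref{second} eliminates $e$ and gives $R^{13}\lesssim Y^{14}$.
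\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} N. Alon, I. Ruzsa and J. Solymosi, `Sums, products, and ratios along the edges of a graph', \textit{Publ. Mat.} 64 (2020), 143--155.

\bibitem{BS} F. Beukers and H. P. Schlickewei, `The equation $x+y=1$ in finitely generated groups', \textit{Acta Arith.} 78 (1996), 189--199.

\bibitem{BZ} F. Beukers and D. Zagier, `Lower bounds of heights of points on hypersurfaces', \textit{Acta Arith.} 79 (1997), 103--111.

\bibitem{CS} M.-C. Chang and J. Solymosi, `Sum-product theorems and incidence geometry', \textit{J. Eur. Math. Soc.} 9 (2007), 545--560.

\bibitem{ER} G. Elekes and I. Z. Ruzsa, `Few sums, many products', \textit{Studia Sci. Math. Hungar.} 40 (2003), 301--308.

\bibitem{FS} J. Fox and B. Sudakov, `Dependent random choice', \textit{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{KW} M. Kokkinos and A. Warren, `On four-rich points defined by pencils', arXiv:2508.19061.

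\bibitem{LW} L. H. Loomis and H. Whitney, `An inequality related to the isoperimetric inequality', \textit{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{O1} OpenAI, `The weak pinned planar distance theorem', preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, `A power saving for planar unit distances', preprint, September 2026, github.com/openai/math.

\bibitem{P} G. Pisier, `Remarques sur un r\'esultat non publi\'e de B. Maurey', \textit{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp. V, \'Ecole Polytechnique.

\bibitem{RW} O. Roche-Newton and A. Warren, `Improved bounds for pencils of lines', arXiv:1805.09188.

\bibitem{SW} H. P. Schlickewei and E. Wirsing, `Lower bounds for the heights of solutions of linear equations', \textit{Invent. Math.} 129 (1997), 1--10.

\bibitem{S} J. Solymosi, `On sum-sets and product-sets of complex numbers', \textit{J. Th\'eor. Nombres Bordeaux} 17 (2005), 921--924.

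\bibitem{SZ} J. Solymosi and J. Zahl, `Improved Elekes--Szab\'o type estimates using proximity', \textit{J. Combin. Theory Ser. A} 201 (2024), 105813.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, `Extremal problems in discrete geometry', \textit{Combinatorica} 3 (1983), 381--392.

\end{thebibliography}
\end{document}
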